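\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}

\begin{document}

\title[The transposition graph]
{The transposition graph: \\ eigenvalues and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the Cayley graph of the symmetric group $S_n$ with
respect to all transpositions. We answer the question of
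Konstantinova and Kravchuk of which integers are eigenvalues of
$T_n$, by an exact criterion valid for all $n\ge 2304$. It follows
that $T_n$ has
$n^2-\frac43n^{3/2}-\frac{16}{15}n^{5/4}+O(n^{9/8})$ distinct
eigenvalues, and that the least positive integer which is not an
eigenvalue is
$\binom n2-n^{3/2}-(\sqrt{1-\|2\sqrt n\|}+o(1))\,n^{5/4}$, where
$\|\cdot\|$ is the distance to the nearest integer. We also prove a
local form of Kerov's central limit theorem, jointly for any fixed
number of power sums of the Jucys--Murphy elements. In particular
the multiplicity of $m$ as an eigenvalue of $T_n$ is
$\pi^{-1/2}(n-1)!\,(e^{-m^2/n^2}+o(1))$, uniformly in $m\in\Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sum of all transpositions in the group algebra of $S_n$ governs
the random transposition shuffle and the enumeration of simply
branched covers of the sphere. It is also the adjacency operator of
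the {\em transposition graph} $T_n$, the Cayley graph of $S_n$ with
respect to all transpositions. By a formula of Frobenius, it acts on
the irreducible representation indexed by a partition $\la$ as the
sum $c(\la)$ of the contents of $\la$, cf. \cite{DS}. The
eigenvalues of $T_n$ are therefore integers between $-\binom n2$ and
$\binom n2$. The formula does not tell which of these integers
occur, or how often.

The problem of describing the spectrum was raised by Konstantinova
and Kravchuk \cite{KK1, KK2}. They showed in \cite{KK1} that each
fixed integer is an eigenvalue for large $n$, and in \cite{KK2} that
all integers $m$ with $|m|\le (n-4)/2$ are eigenvalues for
$n\ge 19$. Kravchuk \cite{Kr} extended this to $|m|\le n$ for
$n\ge31$, and found an interval of quadratic length in the spectrum.
Confirming a conjecture from \cite{Kr}, Ku and Xu \cite{KX} proved
that for large $n$ the spectrum contains all integers with
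$|m|\le\binom{\lfloor(2n+1)/3\rfloor}{2}$. This is the strongest
result known to us. It accounts for $4/9$ of the possible range.

The multiplicity of an eigenvalue $m$, divided by $n!$, is the
probability that $c(\la)=m$ under the Plancherel measure. Kerov's
central limit theorem \cite{Ker, Hor, IO} says that $c(\la)/n$ is
asymptotically Gaussian, and likewise for the higher power sums of
the contents. Rates of convergence were obtained by Fulman
\cite{Ful} and by Shao and Su \cite{SS}, who reached the order
$n^{-1/2}$. An individual eigenvalue carries a mass of order $1/n$
at most, so these results do not determine its multiplicity.

In this paper we determine the set of eigenvalues of $T_n$ for every
$n\ge2304$, and we find the asymptotic multiplicity of each
eigenvalue in the range $m=O(n)$, where almost all of the
multiplicity lies.

The first answer is best stated for the set $\X_n$ of Laplacian
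eigenvalues $x=\binom n2-m$, which is symmetric about $\binom n2$.
For $n\ge2304$ and an integer $0\le x\le\binom n2$, we prove
(Theorem~\ref{th:criterion}) that
$$x\in\X_n\iff x\ge12n^{3/2},\ \text{ or }\ jn-x\in\X_j
\text{ for some } 0\le j\le24\sqrt n.$$
Thus the spectrum is an unbroken interval together with two fringes,
and the fringes are made of translates of the spectra of much
smaller transposition graphs. This self-similarity has two
consequences. The least positive integer which is not an eigenvalue
of $T_n$ is
$$\binom n2-n^{3/2}-\Big(\sqrt{1-\|2\sqrt n\|}+o(1)\Big)n^{5/4}$$
(Theorem~\ref{th:gap}), so the longest interval of eigenvalues
centered at $0$ has an oscillating third term. The number of
distinct eigenvalues has an asymptotic expansion
$$n^2-\frac43n^{3/2}-\frac{16}{15}n^{5/4}-\frac{128}{135}n^{9/8}
-\cdots$$
in the powers $n^{1+2^{-i}}$, all of whose coefficients we compute
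(Theorem~\ref{th:count}).

For the multiplicities we regard the adjacency operator as the first
power sum of the Jucys--Murphy elements, and treat the first $k$
power sums together. We prove a local limit theorem for their joint
spectrum (Theorem~\ref{th:local}). For $k=1$ it says that $m$ has
multiplicity
$$\frac{(n-1)!}{\sqrt\pi}\left(e^{-m^2/n^2}+o(1)\right),$$
with no dependence on the residue class of $m$ or of $n$. The
Gaussian main term is read off from the vertex operator of Lascoux
and Thibon \cite{LT}. The new ingredient is a bound for the
characteristic function on the whole torus of frequencies. We obtain
it from the determinantal structure of the poissonized Plancherel
measure \cite{BOO, Joh}, by estimating a commutator with the
discrete Bessel kernel.

Section~\ref{sec:prelim} collects the facts that we need about
Jucys--Murphy elements and the Plancherel measure.
Section~\ref{sec:values} is devoted to the set of eigenvalues. It is
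elementary and uses only Subsection~\ref{subsec:graph}.
Section~\ref{sec:mult} contains the local limit theorem, and
Section~\ref{sec:open} records what is left open.

{\bf Convention.} We write $\|y\|$ for the distance from a real
number $y$ to $\Z$. The letter $C$ denotes a positive constant which
may change from line to line. It is absolute in
Section~\ref{sec:values} and depends only on $k$ in
Section~\ref{sec:mult}.

\section{Jucys--Murphy elements and the Plancherel measure}
\label{sec:prelim}

\subsection{The transposition graph}\label{subsec:graph}

The box in row $i$ and column $j$ of a Young diagram has content
$\ct(\square)=j-i$. For a partition $\la$ of $n$, let $f_\la$ be the
dimension of the corresponding irreducible representation of $S_n$,
and put $c(\la)=\sum_{\square\in\la}\ct(\square)$.

The Jucys--Murphy elements are $\xi_j=\sum_{i<j}(i,j)$ for
$1\le j\le n$. For every polynomial $P$ the element
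$\sum_jP(\xi_j)$ is central in $\C[S_n]$, and it acts on the
representation $\la$ by the scalar
$\sum_{\square\in\la}P(\ct(\square))$, see \cite{Juc, Mur}. The
adjacency operator of $T_n$ is the multiplication by $\sum_j\xi_j$.
Hence the multiplicity of $m$ as an eigenvalue of $T_n$ is
$$\mu_n(m)=\sum_{\la\vdash n,\ c(\la)=m}f_\la^2 .$$

\begin{definition}
For $\la\vdash n$ we put $x(\la)=\binom n2-c(\la)$, and we let
$\X_n=\{x(\la)\mid\la\vdash n\}$. In particular $\X_0=\X_1=\{0\}$.
\end{definition}

The conjugate partition satisfies $c(\la')=-c(\la)$, and
$|c(\la)|\le\binom n2$. Therefore
\begin{equation}\label{eq:sym}
\X_n\subset[0,n(n-1)],\qquad \X_n=n(n-1)-\X_n .
\end{equation}

\subsection{The Heisenberg algebra and a vertex operator}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions,
with the bilinear form for which the Schur functions $s_\la$ are
orthonormal. For $j>0$ let $a_{-j}$ be the multiplication by $p_j$
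and let $a_j=j\,\partial/\partial p_j$. Then
$[a_i,a_j]=i\delta_{i,-j}$. For a polynomial $P(x)$, define an
operator $\mathfrak O(P)$ on $\Lambda$ by
$$\mathfrak O(P)s_\la=\sum_{\square\in\la}P(\ct(\square))\cdot s_\la.$$
Put $\varsigma(u)=e^{u/2}-e^{-u/2}$ and
$$\Gamma(z;u)=\exp\Big(\sum_{j>0}\frac{\varsigma(ju)}{j}a_{-j}z^j\Big)
\exp\Big(\sum_{j>0}\frac{\varsigma(ju)}{j}a_{j}z^{-j}\Big).$$
We write $[z^j]$ for the coefficient of $z^j$. The following formula
is due to Lascoux and Thibon \cite{LT}. See \cite{Thi}, Section~2.2,
for this normalization.

\begin{theorem}\label{th:LT}
As power series in $u$, we have
$$\mathfrak O(e^{ux})=\frac{[z^0]\,\Gamma(z;u)-1}{\varsigma(u)^2}.$$
\end{theorem}

\subsection{The central limit theorem}

For $L>0$, the poissonized Plancherel measure on the set of all
partitions is
$$\Prob_L(\la)=e^{-L^2}L^{2|\la|}\left(\frac{f_\la}{|\la|!}\right)^2.$$
We denote its expectation by $\E_L$. The size $|\la|$ is a Poisson
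variable of mean $L^2$. Given $|\la|=n$, the probability of $\la$ is
$f_\la^2/n!$.

Let $U_r$ be the monic polynomial of degree $r$ with
$U_r(z+z^{-1})=(z^{r+1}-z^{-r-1})/(z-z^{-1})$. Let $\beta$ be the
linear functional on polynomials with
$\beta(x^{2i})=(2i)!/(i+1)!^2$ and $\beta(x^{2i+1})=0$. For $r\ge0$
we put
\begin{equation}\label{eq:psi}
\psi_r(\la)=\sqrt{r+1}\,\bigg(\frac1L\sum_{\square\in\la}
U_r\Big(\frac{\ct(\square)}{L}\Big)-L\,\beta(U_r)\bigg).
\end{equation}

\begin{proposition}\label{prop:clt}
As $L\to\infty$, the variables $\psi_0,\dots,\psi_k$ converge in
distribution under $\Prob_L$ to independent standard Gaussian
variables.
\end{proposition}

\begin{proof}
Let $A$ be a product of operators $\mathfrak O(P)$, and let $A(\la)$
be its eigenvalue on $s_\la$. Since
$e^{Lp_1}=\sum_\la L^{|\la|}f_\la s_\la/|\la|!$, we have
$\E_L A(\la)=e^{-L^2}\langle Ae^{Lp_1},e^{Lp_1}\rangle$. For
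$F\in\Lambda$ and $j>0$,
$$a_j(Fe^{Lp_1})=\big((a_j+L\delta_{j,1})F\big)e^{Lp_1},\qquad
e^{-L^2}\langle Fe^{Lp_1},e^{Lp_1}\rangle=F(L,0,0,\dots).$$
After translating $p_1$ by $L$, we see that $\E_LA(\la)$ is the
constant term of $A^{(L)}\cdot1$, where $A^{(L)}$ is obtained from
$A$ by replacing $a_{\pm1}$ with $a_{\pm1}+L$.

This replacement multiplies $\Gamma(z;u)$ by
$e^{L\varsigma(u)(z+z^{-1})}$. We put $u=v/L$ in
Theorem~\ref{th:LT} and use $\varsigma(jv/L)/j=v/L+O(L^{-3})$. The
result is
$$\frac1L\mathfrak O(e^{vx/L})^{(L)}
=L\,\frac{[z^0]e^{v(z+z^{-1})}-1}{v^2}
+\sum_{j\ne0}a_j\,[z^j]\frac{e^{v(z+z^{-1})}}{v}+O(L^{-1}).$$
Here the coefficient of each power of $v$ in the error term is a
finite sum $\sum_{i\ge1}L^{-i}B_i$, with operators $B_i$ on
$\Lambda$ which do not depend on $L$. Comparing coefficients of $v$,
we find for every polynomial $P$, with primitive $Q$, that
$$\frac1L\mathfrak O\big(P(x/L)\big)^{(L)}
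=L\,\beta(P)+\sum_{j\neq0}a_j\,[z^j]Q(z+z^{-1})+O(L^{-1}).$$
For $P=U_r$ we may take $Q(z+z^{-1})=(z^{r+1}+z^{-r-1})/(r+1)$. So
the joint moments of the $\psi_r$ converge to the vacuum moments of
the operators $(a_{r+1}+a_{-r-1})/\sqrt{r+1}$. By Wick's formula
these are the moments of independent standard Gaussian variables,
and the method of moments applies.
\end{proof}

\begin{remark}
This is the poissonized form of Kerov's theorem \cite{Ker, IO}. The
proof is included to fix the normalization. Expansions of this kind
around a coherent state are used in \cite{Mol}.
\end{remark}

\subsection{The discrete Bessel kernel}

Let $J_x=J_x(2L)$ be the Bessel function of order $x\in\Z$, and put
$$K(x,y)=\sum_{s\ge1}J_{x+s}J_{y+s},\qquad x,y\in\Z.$$
The function $\sum_xJ_xz^x=e^{L(z-z^{-1})}$ has modulus one on the
unit circle. So the translates of the sequence $(J_x)$ are
orthonormal, and $K$ is an orthogonal projection on $\ell^2(\Z)$.
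The next theorem is proved in \cite{BOO}, also see \cite{Joh}.

\begin{theorem}\label{th:BOO}
Let $\mathcal S(\la)=\{\la_i-i\mid i\ge1\}$. For distinct integers
$y_1,\dots,y_r$, the $\Prob_L$-probability that $\mathcal S(\la)$
contains all of them is $\det\big(K(y_i,y_j)\big)_{i,j}$. Moreover,
\begin{equation}\label{eq:kernel}
(x-y)K(x,y)=L\,(J_xJ_{y+1}-J_{x+1}J_y).
\end{equation}
\end{theorem}

\section{The spectrum of $T_n$ I: eigenvalues}\label{sec:values}

\subsection{Partitions with four hooks}

We use the Frobenius notation
$\la=(\alpha_1,\dots,\alpha_d\mid\beta_1,\dots,\beta_d)$, in which
both sequences are non-negative and strictly decreasing. The $i$-th
diagonal hook has $\alpha_i+\beta_i+1$ boxes, and the sum of their
contents is $\frac12(\alpha_i+\beta_i+1)(\alpha_i-\beta_i)$.

\begin{proposition}\label{prop:hooks}
For every $n\geq0$, each integer $x$ with
$12n^{3/2}\le x\le n(n-1)-12n^{3/2}$ belongs to $\X_n$.
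\end{proposition}

\begin{proof}
The case $n=0$ is clear, and the range is empty for $1\le n\le576$.
Let $n>576$, and put $k=\lfloor\sqrt n\rfloor$ and $h=n-9k-1$. Then
$k\ge24$ and $6k+3\le h\le k^2$. Choose integers
$$3k+1\le b\le h-3k-2,\qquad 2k+1\le t\le3k,\qquad 0\le s\le k-1,$$
and consider
$$\la=(h-1-b,\ t,\ 4k-t,\ s\ \mid\ b,\ t-1,\ 4k-t,\ k-1-s).$$
In both sequences the four entries lie in $[3k+1,\infty)$,
$[2k,3k]$, $[k,2k-1]$ and $[0,k-1]$ respectively. So $\la$ is a
partition. Its size is $h+2t+(8k-2t+1)+k=n$, and
$$c(\la)=\frac{h(h-1-2b)}2+\left(t+ks-\binom k2\right).$$

As $t$ and $s$ vary, the second summand takes the $k^2$ consecutive
values from $2k+1-\binom k2$ to $k^2+2k-\binom k2$, and $0$ is among
them. As $b$ varies, the first summand runs in steps of $h\le k^2$
from $H$ to $-H$, where $H=\frac12h(h-6k-3)$. Hence $c(\la)$ takes
every integer value in $[-H,H]$. Finally,
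$$2H\ge(n-9\sqrt n-1)(n-15\sqrt n-4)\ge n^2-24n^{3/2},$$
so that $H\ge\binom n2-12n^{3/2}$.
\end{proof}

\subsection{The recursion}

\begin{lemma}\label{lem:row}
For $0\le j\le n/2$ we have
\begin{equation}\label{eq:cluster}
jn-\X_j\ \subset\ \X_n\cap[\,j(n+1-j),\ jn\,].
\end{equation}
Conversely, every $x\in\X_n$ with $x\le n^2/4$ lies in $jn-\X_j$ for
some $0\le j\le n/2$.
\end{lemma}

\begin{proof}
Write a partition of $n$ as $\la=(n-j,\nu)$ with $\nu\vdash j$. Then
$c(\la)=\binom{n-j}2+c(\nu)-j$, which is equivalent to
$$x(\la)=jn-\binom j2-c(\nu)=jn-x(\nu').$$
If $j\le n/2$, every partition $\nu$ of $j$ occurs in this way.
Together with (\ref{eq:sym}) this gives (\ref{eq:cluster}). For any
$\la$ we have $c(\la)\le\sum_i\binom{\la_i}2\le n(\la_1-1)/2$, that
is, $x(\la)\ge jn/2$. So $x(\la)\le n^2/4$ forces $j\le n/2$.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $n\ge2304$, let $m$ be an integer with $|m|\le\binom n2$, and
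put $x=\binom n2-|m|$. Then $m$ is an eigenvalue of $T_n$ if and
only if $x\ge12n^{3/2}$, or $jn-x\in\X_j$ for some integer
$0\le j\le24\sqrt n$.
\end{theorem}

\begin{proof}
By (\ref{eq:sym}), $m$ is an eigenvalue exactly when $x\in\X_n$. The
hypothesis $n\ge48^2$ gives $24\sqrt n\le n/2$ and
$12n^{3/2}\le n^2/4\le\binom n2$. So both conditions are sufficient,
by Proposition~\ref{prop:hooks} and Lemma~\ref{lem:row}. Conversely,
let $x\in\X_n$ and $x<12n^{3/2}$. By Lemma~\ref{lem:row} we have
$jn-x\in\X_j$ for some $j\le n/2$. Then $x\ge j(n+1-j)\ge jn/2$, and
hence $j\le24\sqrt n$.
\end{proof}

\begin{remark}
Producing eigenvalues by attaching a row or a hook to a smaller
diagram is also the method of \cite{KK2, Kr}. The point of
Proposition~\ref{prop:hooks} is that $O(\sqrt n)$ inner boxes
suffice to fill the steps made by the outer hook. For the simpler
statistic $\sum_i\binom{\la_i}2$, an error term of order $n^{3/2}$
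appears in the work of Savitt and Stanley \cite{SaS}.
\end{remark}

\subsection{The largest gap}

\begin{definition}
A {\em gap} of $\X_n$ is an integer $x$ with $0\le x\le\binom n2$
and $x\notin\X_n$. For $n\ge2$ we denote the largest gap by $x_n$.
\end{definition}

For large $n$, the least positive integer which is not an eigenvalue
of $T_n$ is $\binom n2-x_n$. Every positive integer can be written
uniquely as $jn-y$ with $j\ge1$ and $0\le y<n$. We say that it lies
in the {\em $j$-th block}.

\begin{lemma}\label{lem:block}
Let $n$ be sufficiently large, let $j\ge1$ and let $0\le y<n$.
\begin{enumerate}
\item[{\rm (i)}] If $(j+1)(j+2)<2n$, then $jn-y$ is a gap of $\X_n$
if and only if $y\notin\X_j$ and $j(j+1)-n-y\notin\X_{j+1}$.
\item[{\rm (ii)}] If $j(j+1)<n$, then $jn-y$ is a gap of $\X_n$ if
and only if $y\notin\X_j$.
\item[{\rm (iii)}] If $i\ge0$ and $0<\rho<n-i(i+1)$ are integers,
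then $in+\rho$ is a gap of $\X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the integers in question are $O(n^{3/2})$, hence at most
$n^2/4$. By Lemma~\ref{lem:row}, they belong to $\X_n$ exactly when
they lie in one of the sets $ln-\X_l\subset[l(n+1-l),ln]$ with
$l\le n/2$. Both endpoints of these intervals increase with $l$.

In (i), the indices $l<j$ are excluded because $jn-y>(j-1)n$. The
indices $l\ge j+2$ are excluded because $(j+2)(n-j-1)>jn$. The index
$l=j$ gives the condition $y\in\X_j$. The index $l=j+1$ gives
$y+n\in\X_{j+1}$, which by (\ref{eq:sym}) is equivalent to
$j(j+1)-n-y\in\X_{j+1}$. This proves (i). Part (ii) is a special
case, since there $j(j+1)-n-y$ is negative. In (iii), the integer
$in+\rho$ lies strictly between $in$ and $(i+1)(n-i)$.
\end{proof}

\begin{lemma}\label{lem:first}
We have $x_n=n^{3/2}+O(n^{5/4})$. For large $n$, every gap of $\X_n$
can be written as $in+\rho$ with integers $i\ge0$ and $\rho$ such
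that
$$-Cn^{3/4}\le\rho\le n-i^2+Cn^{3/4}.$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:block}~(iii) with $i=\lfloor\sqrt n\rfloor-1$ and
$\rho=1$ gives $x_n\ge n^{3/2}-2n$.

By Proposition~\ref{prop:hooks} and Lemma~\ref{lem:row}, for
$j\le n/2$ the set $\X_n$ contains all integers $x$ with
$A_j\le x\le B_j$, where
$$A_j=jn-j(j-1)+12j^{3/2},\qquad B_j=jn-12j^{3/2}.$$
We have $A_j\le B_{j-1}$ as soon as $j(j-1)-24j^{3/2}\ge n$. For
large $n$ this holds for all
$j\ge j_0=\lceil\sqrt n+13n^{1/4}\rceil$. Moreover
$j_1=\lceil13\sqrt n\rceil$ satisfies $j_1\le n/2$ and
$B_{j_1}\ge12n^{3/2}$. Given an integer $x$ with
$j_0n\le x\le12n^{3/2}$, let $j\ge j_0$ be minimal with $B_j\ge x$.
Then $j_0<j\le j_1$ and $A_j\le B_{j-1}<x$, so $x\in\X_n$. There are
no gaps beyond $12n^{3/2}$ by Proposition~\ref{prop:hooks}. Thus
$x_n<j_0n$, which proves the first claim.

Now let $jn-y$ be a gap in the $j$-th block. Then $j\le j_0$, so
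$j^2\le n+O(n^{3/4})$ and $j^{3/2}=O(n^{3/4})$. By
Lemma~\ref{lem:row} we have $y\notin\X_j$, and
Proposition~\ref{prop:hooks} leaves two cases. If $y<12j^{3/2}$, we
take $i=j$ and $\rho=-y$. If $y>j(j-1)-12j^{3/2}$, we take $i=j-1$
and $\rho=n-y$.
\end{proof}

\begin{theorem}\label{th:gap}
As $n\to\infty$, we have
$$x_n=n^{3/2}+\Big(\sqrt{1-\|2\sqrt n\|}+o(1)\Big)n^{5/4}.$$
\end{theorem}

\begin{proof}
Put $\theta=\|2\sqrt n\|\in[0,\frac12]$. To an integer
$j=\sqrt n+O(n^{1/4})$ we attach the numbers
$$\delta=j-\sqrt n,\qquad\eta=1-\frac{\delta^2}{j},\qquad
w=j(j+1)-n=(2\delta+\eta)j.$$
Note that $\|2\delta\|=\theta$ and $\eta=O(1)$. The integers of the
$j$-th block are equal to $n^{3/2}+\delta n+O(n)$. By
Lemma~\ref{lem:block}~(i), for $0\le y<n$,
\begin{equation}\label{eq:two}
jn-y\ \text{ is a gap of }\X_n\iff
y\notin\X_j\ \text{ and }\ w-y\notin\X_{j+1}.
\end{equation}

We first prove the upper bound. Let $x_n=jn-y$ lie in the $j$-th
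block. Then $\delta=O(n^{1/4})$ by Lemma~\ref{lem:first}, and we
have to show that $\delta\le(\sqrt{1-\theta}+o(1))n^{1/4}$. We may
assume that $\delta\ge n^{1/4}/\sqrt2$. Then
$w\ge(\sqrt2-o(1))n^{3/4}$, whereas $x_j=(1+o(1))n^{3/4}$ by
Lemma~\ref{lem:first}. In particular
$$j(j-1)-y>j(j-1)-n=w-2j>x_j.$$
So $j(j-1)-y$ is positive and is not a gap of $\X_j$. It does not
belong to $\X_j$ either, by (\ref{eq:two}) and (\ref{eq:sym}). Hence
it exceeds $\binom j2$, and $y$ is a gap of $\X_j$. It follows that
$y\le x_j<w$. Since $w=O(n^{3/4})$, we have
$0<w-y\le\binom{j+1}2$, and $w-y$ is a gap of $\X_{j+1}$.

We apply Lemma~\ref{lem:first} to these two gaps, and write
$y=ij+\rho$ and $w-y=i'(j+1)+\rho'$. Here $i,i'=O(\sqrt j)$. Adding
the two equations and dividing by $j$, we get
$$-o(1)\le2\delta+\eta-(i+i')\le2-\frac{i^2+i'^2}{j}+o(1).$$
This shows first that $i+i'=2\delta+O(1)$, and therefore
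$i^2+i'^2\ge\frac12(i+i')^2=2\delta^2+o(j)$. So the right-hand side
is at most $2\eta+o(1)$, and we conclude that
$$\theta\le|2\delta-(i+i')|\le\eta+o(1).$$
This means $\delta^2\le(1-\theta+o(1))\sqrt n$, as required.

For the lower bound, fix $0<\epsilon<\frac14$ and choose $j$ with
$\delta=\sqrt{1-\theta-\epsilon}\;n^{1/4}+O(1)$. Then
$\eta=\theta+\epsilon+o(1)$. Write an integer nearest to $2\delta$
as $i+i'$ with $|i-i'|\le1$. Since $i,i'=\delta+O(1)$, both
$j-i(i+1)$ and $j+1-i'(i'+1)$ are equal to
$(\theta+\epsilon+o(1))j$. The integer
$$R=w-ij-i'(j+1)=\big(2\delta-(i+i')+\eta+o(1)\big)j$$
lies between $(\epsilon-o(1))j$ and $(2\theta+\epsilon+o(1))j$.
Write $R=\rho+\rho'$ with integers such that $|\rho-\rho'|\le1$. For
large $n$ we then have
$$0<\rho<j-i(i+1),\qquad0<\rho'<j+1-i'(i'+1).$$
By Lemma~\ref{lem:block}~(iii), $y=ij+\rho$ is a gap of $\X_j$ and
$w-y=i'(j+1)+\rho'$ is a gap of $\X_{j+1}$. Also $0\le y<n$, as
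$y=O(n^{3/4})$. By (\ref{eq:two}) the $j$-th block contains a gap,
so
$$x_n\ge n^{3/2}+\sqrt{1-\theta-\epsilon}\;n^{5/4}-O(n).$$
Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The number of eigenvalues}

\begin{theorem}\label{th:count}
Put $\gamma_i=2\prod_{l=1}^i(1+2^{-l})^{-1}$. For every fixed
$r\ge0$, the number of distinct eigenvalues of $T_n$ is
$$n^2-\sum_{i=1}^r\gamma_i\,n^{1+2^{-i}}+O_r\big(n^{1+2^{-r-1}}\big).$$
\end{theorem}

\begin{proof}
Let $M_n=n(n-1)+1-|\X_n|$. By Proposition~\ref{prop:hooks} we have
$M_n=O(n^{3/2})$. For large $n$, the number $M_n$ is twice the
number of gaps of $\X_n$. We count the gaps block by block.

If $j(j+1)<n$, then by Lemma~\ref{lem:block}~(ii) the $j$-th block
contains exactly $n-|\X_j|=n-j(j-1)-1+M_j$ gaps. By
Lemma~\ref{lem:first}, only $O(n^{1/4})$ blocks with $j(j+1)\ge n$
contain a gap, and these have $j=O(\sqrt n)$. A gap $jn-y$ in such a
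block satisfies $y\notin\X_j$ and $0\le y<j(j+1)$. So the block
contains at most $M_j+2j=O(n^{3/4})$ gaps. Summing over all blocks,
we obtain
\begin{equation}\label{eq:M}
M_n=\frac43n^{3/2}+2\sum_{1\le j\le\sqrt n}M_j+O(n).
\end{equation}

We prove that
$M_n=\sum_{i=1}^r\gamma_in^{1+2^{-i}}+O_r(n^{1+2^{-r-1}})$ by
induction on $r$. The case $r=0$ was noted above. For $i\ge1$,
$$2\sum_{1\le j\le\sqrt n}j^{1+2^{-i}}
=\frac{n^{1+2^{-i-1}}}{1+2^{-i-1}}+O(n^{3/4}).$$
As $\gamma_1=\frac43$ and $\gamma_{i+1}=\gamma_i/(1+2^{-i-1})$,
inserting the formula for $r$ into (\ref{eq:M}) gives the formula
for $r+1$. Finally $|\X_n|=n^2-M_n+O(n)$.
\end{proof}

\section{The spectrum of $T_n$ II: multiplicities}\label{sec:mult}

\subsection{The local limit theorem}

Fix $k\ge1$, and put $L=\sqrt n$ throughout this section. The power
sums of the contents satisfy congruences, since for example
$x^2\equiv x\pmod 2$. We remove them by passing to the integers
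$$q_r(\la)=\sum_{\square\in\la}\binom{\ct(\square)}{r},
\qquad 0\le r\le k.$$
Thus $q_0(\la)=|\la|$ and $q_1(\la)=c(\la)$. For
$\mathbf m=(m_1,\dots,m_k)\in\Z^k$, let $\mu_n(\mathbf m)$ be the
dimension of the subspace of $\C[S_n]$ on which
$\sum_j\binom{\xi_j}{r}$ acts by $m_r$ for $1\le r\le k$. It is the
sum of $f_\la^2$ over the $\la\vdash n$ with $q_r(\la)=m_r$ for
these $r$.

Let $\Delta$ be the forward difference operator in $x$. Expanding
$U_r(x/L)$ in the binomial basis, we see that the variables
(\ref{eq:psi}) are affine functions of $q=(q_0,\dots,q_k)$:
\begin{equation}\label{eq:affine}
\psi_r=\sum_{s=0}^rb_{rs}\frac{q_s}{L^{s+1}}
-\sqrt{r+1}\,L\,\beta(U_r),\qquad
b_{rs}=\sqrt{r+1}\,L^s\,\Delta^s\big[U_r(x/L)\big]_{x=0}.
\end{equation}
The triangular matrix $B_L=(b_{rs})$ has diagonal entries
$\sqrt{r+1}\,r!$, and $b_{rs}\to\sqrt{r+1}\,U_r^{(s)}(0)$ as
$L\to\infty$. So $B_L$ and its inverse are bounded for large $L$. We
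denote by $\psi_r(\mathbf m)$ the value of (\ref{eq:affine}) at
$q=(n,m_1,\dots,m_k)$. For example,
$$\psi_0(\mathbf m)=0,\qquad\psi_1(\mathbf m)=\frac{\sqrt2\,m_1}{n},
\qquad\psi_2(\mathbf m)=\frac{\sqrt3\,(2m_2+m_1-n^2/2)}{n^{3/2}}.$$

\begin{theorem}\label{th:local}
As $n\to\infty$, uniformly in $\mathbf m\in\Z^k$, we have
$$\frac{\mu_n(\mathbf m)}{n!}
=\frac{\sqrt{(k+1)!}\;\prod_{r=1}^kr!}{(2\pi)^{k/2}\,n^{k(k+3)/4}}
\left(\exp\Big(-\frac12\sum_{r=1}^k\psi_r(\mathbf m)^2\Big)+o(1)\right).$$
\end{theorem}

The case $k=1$ reads as follows.

\begin{corollary}\label{cor:mult}
Uniformly in $m\in\Z$, the multiplicity of $m$ as an eigenvalue of
$T_n$ is
$$\mu_n(m)=\frac{(n-1)!}{\sqrt\pi}\left(e^{-m^2/n^2}+o(1)\right).$$
In particular, the nullity of $T_n$ is asymptotic to
$(n-1)!/\sqrt\pi$.
\end{corollary}

The proof occupies the rest of this section. For
$t=(t_0,\dots,t_k)\in[-\pi,\pi]^{k+1}$ we put
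$$\Phi(t)=\E_L\exp\Big(\ii\sum_{r=0}^kt_rq_r(\la)\Big),\qquad
|t|_L=\max_{0\le r\le k}|t_r|L^{r+1}.$$
We also introduce
$$g(x)=\sum_{r=0}^kt_r\binom xr,\qquad
F(x)=\sum_{r=0}^kt_r\binom{x+1}{r+1},\qquad z_x=e^{\ii F(x)},$$
so that $F(x)-F(x-1)=g(x)$. Finally, with $N=\lfloor L\rfloor$, we
let
$$S(t)=\sum_{0\le x<y\le N}\frac{|z_x-z_y|^2}{(y-x)^2}.$$
We shall bound $\Phi(t)$ in terms of $S(t)$, and $S(t)$ in terms of
$|t|_L$.

\subsection{A commutator estimate}

\begin{lemma}\label{lem:comm}
Let $D=\sum_{0\le x,y\le N+1}K(x,y)^2|z_x-z_y|^2$. Then
$|\Phi(t)|\le e^{-D/4}$.
\end{lemma}

\begin{proof}
Take an integer $M\ge N+1$. Let $Z$ be the unitary operator on
$\ell^2(\Z)$ of multiplication by the function which equals $z_x$
for $|x|\le M$ and $1$ elsewhere. By Theorem~\ref{th:BOO},
$$\Phi_M:=\E_L\prod_{x\in\mathcal S(\la),\ |x|\le M}z_x
=\det\big(1+(Z-1)K\big).$$
If $|\la|\le M$, the product equals
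$$\exp\Big(\ii\sum_{i=1}^MF(\la_i-i)\Big)
=\exp\Big(\ii\sum_{i=1}^MF(-i)\Big)
\exp\Big(\ii\sum_{\square\in\la}g(\ct(\square))\Big).$$
The first factor on the right does not depend on $\la$, and the sum
in the second factor is $\sum_rt_rq_r(\la)$. Hence
$|\Phi_M|\to|\Phi(t)|$ as $M\to\infty$.

Since $K$ is a projection, $\Phi_M$ is the determinant of the
operator $W=KZK$ on the range of $K$. This operator differs from the
identity by an operator of finite rank. We have $W^*W=K-Y^*Y$, where
$Y=(1-K)ZK=(1-K)(Z-1)K$ is a contraction of finite rank. Therefore
$$|\Phi_M|^2=\det(1-Y^*Y)\le\exp(-\operatorname{tr}Y^*Y).$$
Replacing $Z$ by $Z^*$ conjugates $\Phi_M$, so the same bound holds
with $Y'=(1-K)Z^*K$ in place of $Y$. Now $[Z,K]=Y-Y'^*$, and the two
terms are orthogonal for the Hilbert--Schmidt inner product. Thus
$$\operatorname{tr}Y^*Y+\operatorname{tr}Y'^*Y'
=\operatorname{tr}\big([Z,K]^*[Z,K]\big)\ge D.$$
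It follows that $|\Phi_M|^4\le e^{-D}$, and we let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:bessel}
If $L$ is large, then $K(x,x+1)\ge\frac1{10}$ for all integers
$0\le x\le N$.
\end{lemma}

\begin{proof}
Put $\kappa_x=K(x,x+1)=L(J_{x+1}^2-J_xJ_{x+2})$. The recurrence
$L(J_{x-1}+J_{x+1})=xJ_x$ gives
$$\kappa_{x-1}=L(J_x^2+J_{x+1}^2)-xJ_xJ_{x+1},\qquad
\kappa_x=\kappa_{x-1}-J_xJ_{x+1}.$$
For $0\le x\le L$, the first identity shows that
$\kappa_{x-1}\ge L|J_xJ_{x+1}|$. The second then gives
$\kappa_x\ge(1-1/L)\kappa_{x-1}$. Consequently
$\kappa_x\ge(1-1/L)^{L+1}\kappa_{-1}$. By the classical asymptotics
of $J_0$ and $J_1$, we have $\kappa_{-1}=L(J_0^2+J_1^2)\to1/\pi$. It
remains to note that $e\pi<10$.
\end{proof}

\begin{proposition}\label{prop:S}
If $L$ is large, then $|\Phi(t)|\le e^{-S(t)/C}$ for all $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comm} it suffices to show that $S(t)\le CD$. Put
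$A(x,y)=(x-y)K(x,y)$. By (\ref{eq:kernel}), these numbers are the
$2\times2$ minors of a matrix with two rows. They satisfy the
Pl\"ucker relation
$$A(x,x+1)A(y,y+1)=A(x,y)A(x+1,y+1)-A(x,y+1)A(x+1,y).$$
Let $0\le x<y\le N$. The left-hand side is at least $\frac1{100}$ by
Lemma~\ref{lem:bessel}. So there are $x'\in\{x,x+1\}$ and
$y'\in\{y,y+1\}$ with $A(x',y')^2\ge\frac1{200}$. As
$|y'-x'|\le2(y-x)$, we get $(y-x)^{-2}\le800\,K(x',y')^2$. By the
triangle inequality,
$$\frac{|z_x-z_y|^2}{(y-x)^2}\le2400\,K(x',y')^2|z_{x'}-z_{y'}|^2
+3\,\frac{|z_x-z_{x+1}|^2+|z_y-z_{y+1}|^2}{(y-x)^2}.$$
We sum over $x<y$. Each pair $(x',y')$ is used at most four times,
so the first terms contribute at most $CD$. The second terms
contribute at most $C\sum_{x=0}^N|z_x-z_{x+1}|^2$, which is at most
$CD$ by Lemma~\ref{lem:bessel}.
\end{proof}

\subsection{Polynomial phases}

We need three standard properties of a real polynomial $P$ of degree
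at most $k$. Let $G$ be the maximum of $|P|$ on an interval $I$ of
length $\ell$.
\begin{enumerate}
\item[(a)] We have $|P^{(r)}|\le CG\ell^{-r}$ on $I$ (Markov's
inequality).
\item[(b)] On some subinterval of $I$ of length at least $\ell/C$,
the polynomial $P$ has constant sign and $|P|\ge G/2$.
\item[(c)] On any interval of length $\ell'$ containing $I$, we have
$|P|\le CG(\ell'/\ell)^k$.
\end{enumerate}
Both (b) and (c) follow from (a) and Taylor's formula.

\begin{proposition}\label{prop:phase}
If $L$ is large, then for all $t\in[-\pi,\pi]^{k+1}$,
$$S(t)+1\ge C^{-1}\min\big(|t|_L,\ L^{1/(2k+3)}\big).$$
\end{proposition}

\begin{proof}
Write $S=S(t)$. We may assume that $S+1\le L^{1/(2k+3)}$ and that
$t\neq0$.

We first show that $g$ is small on $[0,N]$ as a real function. For
an integer $x$, let $\tilde g(x)\in(-\pi,\pi]$ be congruent to
$g(x)$ modulo $2\pi$. Then $|z_x-z_{x-1}|\ge\frac2\pi|\tilde g(x)|$,
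so
\begin{equation}\label{eq:l2}
\sum_{x=1}^N\tilde g(x)^2\le3S.
\end{equation}
At most $CS$ integers $x\in[1,N]$ have $|\tilde g(x)|>2^{-k-1}$.
Hence there is an interval $I\subset[1,N]$ of length
$\ell\ge L/(C(S+1))$ such that $|\tilde g|\le2^{-k-1}$ at all
integers of $I$. Note that $\ell$ is large when $L$ is.

The differences of order $k+1$ of $\tilde g$ within $I$ lie in
$2\pi\Z$ and have absolute value at most $1$. So they vanish, and
$\tilde g$ agrees on $I\cap\Z$ with a real polynomial $\hat g$ of
degree at most $k$. The polynomial $g-\hat g$ takes values in
$2\pi\Z$ at $k+1$ consecutive integers, and hence at all integers.
Therefore $\Delta^r\hat g(0)\equiv t_r\pmod{2\pi}$ for
$0\le r\le k$.

By (b) and (\ref{eq:l2}) we have $\max_I|\hat g|\le C\sqrt{S/\ell}$.
By (c),
$$G:=\max_{[0,N]}|\hat g|\le C(L/\ell)^k\sqrt{S/\ell}
\le C(S+1)^{k+1}L^{-1/2}\le CL^{-1/(4k+6)}.$$
For large $L$ this is at most $2^{-k-1}$, and so
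$|\Delta^r\hat g(0)|<\pi$. As $|t_r|\le\pi$, we conclude that
$\Delta^r\hat g(0)=t_r$ for all $r$. That is, $\hat g=g$.

Now (a) gives $|t_r|=|\Delta^rg(0)|\le CGL^{-r}$, so that
$|t|_L\le CGL$. By (b), there is an interval $I'\subset[0,N]$ of
length at least $L/C$ on which $g$ has constant sign and
$G/2\le|g|\le G$. For integers $x<y$ in $I'$ with $y-x\le1/G$, we
have
$$\tfrac12G(y-x)\le|F(y)-F(x)|\le1,$$
and hence $|z_x-z_y|\ge\frac14G(y-x)$. Since $1/G\ge2$, there are at
least $C^{-1}L\min(L,1/G)$ such pairs. It follows that
$S\ge C^{-1}\min(G^2L^2,GL)$. Thus
$S+1\ge C^{-1}GL\ge C^{-1}|t|_L$.
\end{proof}

\subsection{Fourier inversion}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Put $q^*=(n,m_1,\dots,m_k)$ and
$\psi^*=(0,\psi_1(\mathbf m),\dots,\psi_k(\mathbf m))$. Since $q$
takes values in $\Z^{k+1}$,
$$\Prob_L(q=q^*)=\frac1{(2\pi)^{k+1}}\int_{[-\pi,\pi]^{k+1}}
\E_L\,e^{\ii\langle t,\,q-q^*\rangle}\,dt.$$
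We substitute $t_s=L^{-s-1}\sum_rb_{rs}w_r$. By (\ref{eq:affine}) we
have $\langle t,q-q^*\rangle=\langle w,\psi-\psi^*\rangle$, where
$\psi=(\psi_0,\dots,\psi_k)$. The Jacobian of the substitution is
$$\mathcal J=\sqrt{(k+1)!}\;\prod_{r=1}^kr!\cdot L^{-(k+1)(k+2)/2}.$$
The new domain $\Omega_L\subset\R^{k+1}$ has volume
$O(L^{(k+1)(k+2)/2})$, and it contains any given ball for large $L$.
With $\varphi_L(w)=\E_L\,e^{\ii\langle w,\psi\rangle}$, we get
\begin{equation}\label{eq:inv}
\Prob_L(q=q^*)=\frac{\mathcal J}{(2\pi)^{k+1}}\int_{\Omega_L}
\varphi_L(w)\,e^{-\ii\langle w,\psi^*\rangle}\,dw.
\end{equation}

By Proposition~\ref{prop:clt}, $\varphi_L(w)\to e^{-|w|^2/2}$ for
each $w$. We have $|\varphi_L(w)|=|\Phi(t)|$, and $|t|_L\ge|w|/C$
because $B_L^{-1}$ is bounded. So Propositions~\ref{prop:S} and
\ref{prop:phase} give
$$|\varphi_L(w)|\le C\exp(-|w|/C)+C\exp\big(-L^{1/(2k+3)}/C\big),
\qquad w\in\Omega_L.$$
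The first term is integrable on $\R^{k+1}$, and the integral of the
second over $\Omega_L$ tends to $0$. Hence $\varphi_L$, extended by
zero outside $\Omega_L$, converges to $e^{-|w|^2/2}$ in
$L^1(\R^{k+1})$. By (\ref{eq:inv}), uniformly in $\mathbf m$,
$$\Prob_L(q=q^*)=\frac{\mathcal J}{(2\pi)^{(k+1)/2}}
\left(e^{-|\psi^*|^2/2}+o(1)\right).$$
Finally $\mu_n(\mathbf m)/n!=\Prob_L(q=q^*)/\Prob_L(q_0=n)$, and
$\Prob_L(q_0=n)=e^{-n}n^n/n!$ is asymptotic to $1/(\sqrt{2\pi}\,L)$.
Since $L^{(k+1)(k+2)/2-1}=n^{k(k+3)/4}$, the theorem follows.
\end{proof}

\begin{remark}
For the number of points of a determinantal process in a set, local
limit theorems follow from its representation as a sum of
independent Bernoulli variables, cf. \cite{FL}. For the polynomial
statistics considered here, Lemma~\ref{lem:comm} takes the place of
that representation.
\end{remark}

\section{Open questions}\label{sec:open}

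Theorem~\ref{th:criterion} leaves the values $n<2304$ to a finite
computation, and Corollary~\ref{cor:mult} is an asymptotic
equivalence only for $m=O(n)$. The following questions remain.

{\bf Question $1$.} What is the least $n_0$ such that, for all
$n\ge n_0$, every integer $x$ with $n^2/4<x\le\binom n2$ belongs to
$\X_n$? From $n_0$ on, Lemma~\ref{lem:row} determines the spectrum.
We have shown that $n_0\le2304$.

{\bf Question $2$.} Find an asymptotic equivalent of $\mu_n(m)$
which is uniform for $|m|\le\binom n2-2n^{3/2}$.

{\bf Question $3$.} Theorem~\ref{th:local} shows that, for fixed $k$
and large $n$, every $\mathbf m\in\Z^k$ with bounded
$\psi_r(\mathbf m)$ is a joint eigenvalue. How fast may $k$ grow
with $n$ before this fails?

\end{document}
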